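\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\X}{\mathfrak X}
\newcommand{\CL}{\mathcal L}
\newcommand{\CD}{\mathcal D}
\newcommand{\bT}{\mathbf T}
\newcommand{\rH}{\mathrm H}
\newcommand{\RG}{\mathrm R\Gamma}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\se}{\mathsf e}
\newcommand{\sh}{\mathsf h}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Fr}{Fr}
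\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Level raising and Iwasawa Main Conjectures for elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E/\Q$ be an elliptic curve and $p>3$ a good ordinary prime for which $E[p]$ is irreducible. We reprove the theorems of Burungale, Castella and Skinner on the cyclotomic and anticyclotomic Main Conjectures for $E$, using neither Hilbert modular forms nor Beilinson--Flach elements.

The cyclotomic proof starts from the same three results as that of Skinner and Urban: their Eisenstein congruence divisibility, Kato's divisibility, and Vatsal's theorem on $\mu$-invariants. We apply them to a newform congruent to $E$, whose level is divisible by a prime $p$-adically close to a root of unity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $E/\Q$ is an elliptic curve of conductor $N$, and $p>3$ is a prime of good ordinary reduction such that
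\begin{equation}\label{irr}\tag{irr}
\text{$G_\Q$ acts irreducibly on $E[p]$.}
\end{equation}
Write $f$ for the newform of $E$ and $T$ for its $p$-adic Tate module, and fix embeddings of $\overline\Q$ into $\mathbb C$ and $\overline\Q_p$. Our aim is to derive the one-variable Main Conjectures of \cite{BCS} from more classical ingredients.

\subsection{Cyclotomic Main Conjecture}

Let $\Lambda$ be the Iwasawa algebra of the $\Z_p$-extension $\Q_\infty/\Q$. Denote by $\X(E/\Q_\infty)$ the Pontryagin dual of the $p^\infty$-Selmer group over $\Q_\infty$, and by $\CL_p(E/\Q)\in\Lambda$ the Mazur--Swinnerton-Dyer $p$-adic $L$-function. Mazur predicted that the latter generates the characteristic ideal of the former. Kato \cite{Kato} bounded the Selmer group from above. Skinner and Urban \cite{SU} obtained the matching lower bound when $E[p]$ is ramified at some prime of multiplicative reduction. That condition was lifted by Wan \cite{Wan} up to powers of $p$, and integrally in \cite[Thm.~1.1.2]{BCS}, which is the following statement.

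\begin{thm}\label{thm:cyc}\hfill
\begin{itemize}
\item[(a)] The $\Lambda$-module $\X(E/\Q_\infty)$ is torsion, and $\ch\X(E/\Q_\infty)=(\CL_p(E/\Q))$ in $\Lambda[1/p]$.
\item[(b)] The two ideals agree in $\Lambda$ provided that
\begin{equation}\label{im}\tag{im}
T/(\sigma-1)T\simeq\Z_p\quad\text{for some $\sigma\in G_{\Q(\mu_{p^\infty})}$.}
\end{equation}
\end{itemize}
\end{thm}

\subsection{Anticyclotomic Main Conjectures}\label{ss:anti}

Let $K$ be an imaginary quadratic field of odd discriminant $-D\neq-3$ in which all primes dividing $Np$ split. Let $\Lambda^-$ be the Iwasawa algebra of its anticyclotomic $\Z_p$-extension $K_\infty^-$, and let $\X(E/K^-_\infty)$ and $\mathfrak S$ be the dual and the compact ordinary Selmer groups over $K^-_\infty$. Choose a parametrization $J_0(N)\to E$ that is surjective on $p$-adic Tate modules. The $p$-stabilized Heegner points of $p$-power conductor then define a class $\kappa\in\mathfrak S$ (see \cite[\S4.1]{CGLS}). Our method also yields \cite[Thm.~1.2.2]{BCS}, on Perrin-Riou's conjecture.

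\begin{thm}\label{thm:anti}\hfill
\begin{itemize}
\item[(a)] The $\Lambda^-$-modules $\X(E/K_\infty^-)$ and $\mathfrak S$ have rank one, and
\[
\ch\bigl(\X(E/K_\infty^-)_{\rm tor}\bigr)=\ch(\mathfrak S/\Lambda^-\kappa)^2\quad\text{in $\Lambda^-[1/p]$.}
\]
\item[(b)] The two ideals agree in $\Lambda^-$ if $G_\Q\to{\rm Aut}(E[p])$ is surjective.
\end{itemize}
\end{thm}

\begin{rem}
By \cite[Thm.~5.2]{BCK}, Theorem~\ref{thm:anti} is equivalent to its Bertolini--Darmon--Prasanna form \cite[Thm.~1.2.4]{BCS}. We do not treat the application to the two-variable Main Conjecture in \cite[\S1.4]{BCS}.
\end{rem}

\subsection{About the proofs}

The argument of \cite{BCS} combines Wan's Eisenstein congruences over a real quadratic field, the two-variable zeta element of \cite{BSTW} with its two explicit reciprocity laws, and Hsieh's $\mu$-invariant theorem \cite{Hsieh}. Xu \cite{Xu} carries it to higher weight. The closest earlier proof is that of Yan and Zhu \cite{YZ}, who replace Wan's theorem by the divisibility of \cite{SU} and also allow $p=3$. They still need \cite{BSTW} and \cite{Hsieh}. We take the same input from \cite{SU} as they do, and need neither of these.

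The divisibility of \cite{SU} says that, for a newform $g$, the quotient $R$ of the algebraic by the analytic two-variable $p$-adic $L$-function over $K$ has a denominator depending only on the cyclotomic variable. Suppose that $g$ is special at one inert prime $q$, and put $\omega=\Fr_{q\mathcal O_K}-1\in\Lambda$. If the residual representation is unramified at $q$, then Vatsal's theorem fails to remove the denominator, because of a Tamagawa factor $p^t$. We observe that this factor cancels from $R$ modulo $\omega$, so that \emph{$R$ is integral modulo $\omega$} (Proposition~\ref{prop:key}). We then find $g$ congruent to $f$ modulo $p^n$, with $q$ so close to a root of unity that $\omega$ lies in a high power of the maximal ideal (Proposition~\ref{prop:raise}). Theorem~\ref{thm:cyc} follows by comparing Iwasawa invariants.

Several steps adapt known ideas. On the anticyclotomic line, the matching of Tamagawa factors is due to Pollack and Weston \cite{PW}, after Ribet and Takahashi \cite{RT}. Transferring Main Conjectures along congruences comes from \cite{GV,EPW}. Our level raising is a two-prime variant of Ramakrishna's method \cite{Ram02}; compare \cite{CP,FKP,Sw}. Passing from definite forms to Heegner points, as we do for Theorem~\ref{thm:anti}, follows the pattern of \cite{BD,How06,BCK} and especially of Sweeting \cite{Sw}.

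\section{Main Conjectures over imaginary quadratic fields}

This section fixes notation and collects standard facts.

\subsection{Setting}\label{ss:setting}

Let $K$ be as in \S\ref{ss:anti}, with quadratic character $\varepsilon$. It is ramified at a prime not dividing $Np$, so it is linearly disjoint from $\Q(E[p^\infty])$. Let $\Gamma_K=\Gamma^+\times\Gamma^-$ be the Galois group of its $\Z_p^2$-extension, decomposed under complex conjugation. We identify $\Z_p[\![\Gamma^+]\!]$ with $\Lambda$, and put $\Lambda_K=\Lambda[\![\Gamma^-]\!]$. The projections of $x\in\Lambda_K$ to $\Lambda$ and $\Lambda^-$ are written $x^+$ and $x^-$, and $[\mathfrak a]\in\Gamma_K$ is the arithmetic Artin symbol of an ideal $\mathfrak a$. The sign $\sim$ means equality up to a unit of the integral Iwasawa algebra.

By a \emph{lift of $E[p]$} we mean a newform $g\in S_2(\Gamma_0(M))$ with $(M,pD)=1$ and coefficients in $\Z_p$, whose Tate module $T_g\simeq\Z_p^2$ reduces to $E[p]$. Such a form is ordinary. Let $\alpha$ be its unit root at $p$, and $T_g^{\rm ur}$ the unramified rank one quotient of $T_g|_{G_{\Q_p}}$.

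\subsubsection*{Selmer groups}
Let $\Sigma$ be a finite set of primes $v\nmid p$ of $K$ containing those dividing $M$, and let $G_\Sigma$ be the Galois group over $K$ with ramification allowed at $\Sigma$ and $p$. For a quotient $B$ of $\Lambda_K$, put $\bT=T_g\otimes B$ and $\bT^{\rm ur}=T_g^{\rm ur}\otimes B$, with the tautological action on $B$. Consider the Selmer complex
\[
C^\Sigma(g,B)={\rm Cone}\Bigl(\RG(G_\Sigma,\bT)\to\bigoplus_{v\mid p}\RG(K_v,\bT^{\rm ur})\oplus\bigoplus_{v\in\Sigma}\RG(K_v,\bT)\Bigr)[-1].
\]
It is perfect of Euler characteristic zero, and commutes with change of $B$ \cite{Nek}. For $B=\F_p$ it has no $\rH^0$ or $\rH^3$, since $E(K)[p]=0$. So it is represented by a square matrix in degrees $1$ and $2$. Let $\CD^\Sigma_g\in\Lambda_K$ be the determinant of this matrix for $B=\Lambda_K$.

Now let $B$ be $\Lambda_K$, $\Lambda$ or $\Lambda^-$. Write $\partial_v:\rH^1(K_v,\bT)\to\rH^2(C^\Sigma(g,B))$ for the connecting map at $v\in\Sigma$. By Poitou--Tate duality, $\rH^2(C^\Sigma(g,B))$ contains the dual of the ordinary Selmer group with no conditions at $\Sigma$. Its quotient by the images of the $\partial_v$ contains the dual $\X(g,B)$ of the usual Selmer group (cf.~\cite[\S2]{Gr}). In both cases the cokernel is $\bigoplus_{v|p}\rH^2(K_v,\ker(\bT\to\bT^{\rm ur}))$, which is pseudo-null because $\alpha$ is not a root of unity.

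Let $P_v(g)=\det(1-\Fr_v^{-1}\mid T_g^{I_v}\otimes\Lambda_K)$ be the Euler factor at $v\nmid p$. For $v\notin\Sigma$ the complexes $C^\Sigma$ and $C^{\Sigma\cup\{v\}}$ differ by the unramified complex $\Fr_v-1:\bT\to\bT$, so
\begin{equation}\label{eq:enlarge}
\CD_g^{\Sigma\cup\{v\}}\sim P_v(g)\,\CD_g^\Sigma .
\end{equation}
If $B=\Lambda$, or if $B=\Lambda^-$ and $v$ is split over $\Q$, then $v$ is finitely decomposed in the tower. In that case $P_v(g)$ is nonzero in $B/p$, and it generates the Fitting ideal of $\rH^1(K_v,\bT)=\bT^{I_v}/(\Fr_v-1)$. In particular,
\begin{equation}\label{eq:imprim}
(\CD_g^\Sigma)^+\quad\text{divides}\quad\ch\X(g,\Lambda)\cdot\prod_{v\in\Sigma}P_v(g)^+ .
\end{equation}
By Shapiro's lemma, $\X(g,\Lambda)=\X(g/\Q_\infty)\oplus\X(g\otimes\varepsilon/\Q_\infty)$.

\subsubsection*{$p$-adic $L$-functions}
Choose generators $\delta^\pm$ of the $g$-eigenspaces of $\rH^1(X_0(M),\Z_p)^\pm$, defined over the Hecke field, and write $2\pi i\,g(z)dz=\Omega^+\delta^++\Omega^-\delta^-$. Let $\eta=\delta^+\cup\delta^-$. With Petersson products not divided by the volume, the bilinear relations give
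\begin{equation}\label{eq:eta}
4\pi^2\langle g,g\rangle=\pm i\eta\,\Omega^+\Omega^-.
\end{equation}
Let $L_g\in\Lambda$ be the product of the cyclotomic $p$-adic $L$-functions of $g$ and $g\otimes\varepsilon$ formed from the modular symbols $\delta^\pm$. For $\chi$ of conductor $p^j>1$,
\begin{equation}\label{eq:MSD}
\chi(L_g)=\alpha^{-2j}\,\mathfrak G(\chi)\mathfrak G(\chi\varepsilon)\,\frac{L(g,\bar\chi,1)L(g,\bar\chi\varepsilon,1)}{\Omega^+\Omega^-},
\end{equation}
where $\mathfrak G$ denotes the Gauss sum. By Rohrlich's theorem $L_g\ne0$. Under \eqref{irr} the periods of $f$ are $p$-adic unit multiples of the N\'eron periods \cite[\S3]{GV}, so $L_f\sim\CL_p(E/\Q)\CL_p(E^K/\Q)$. Put $L_g^\Sigma=L_g\prod_{v\in\Sigma}P_v(g)^+$.

\subsection{Kato's divisibility and congruences}

\begin{thm}[Kato {\cite[Thm.~17.4]{Kato}}]\label{thm:kato}
For a weight two newform with good ordinary reduction at $p$, the dual Selmer group over $\Q_\infty$ is torsion, and its characteristic ideal divides the $p$-adic $L$-function in $\Lambda[1/p]$. For an elliptic curve whose $p$-adic Galois image contains ${\rm SL}_2(\Z_p)$, the divisibility holds in $\Lambda$.
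\end{thm}

Together with \eqref{eq:imprim}, this shows that for every lift $g$ of $E[p]$,
\begin{equation}\label{eq:ratio}
r_g:=(\CD_g^\Sigma)^+/L_g^\Sigma\sim p^{a_g}/d_g
\end{equation}
for an integer $a_g$ and a distinguished polynomial $d_g$. By \eqref{eq:enlarge}, these do not depend on $\Sigma$. Nor do the $\mu$-invariants of $(\CD_g^\Sigma)^+$ and $L_g^\Sigma$. Let $\mu_0$ be the larger of these two $\mu$-invariants for $g=f$.

\begin{lemma}\label{lem:cong}
If $T_g/p^n\simeq T/p^n$ with $n>\mu_0$, then $a_g=a_f$ and $\deg d_g=\deg d_f$.
\end{lemma}

\begin{proof}
Let $\Sigma$ consist of the primes dividing $NM$. The isomorphism respects the unramified quotients at $p$. So the two Selmer complexes agree modulo $p^n$, and their determinants agree modulo $p^n$ up to a unit.

The analytic congruence is the one in \cite[\S3]{GV} and \cite[\S3.6]{EPW}. Deleting the Euler factors at $\ell\mid NM$ turns $f$ and $g$ into eigenforms of a common level prime to $p$ which are congruent modulo $p^n$. By Ihara's lemma, the modular symbols obtained in this way from $\delta^\pm$ remain nonzero modulo $p$. By mod $p$ multiplicity one they are congruent modulo $p^n$ up to units, and hence so are $L_f^\Sigma$ and $L_g^\Sigma$.

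As $n>\mu_0$, the numerators of $r_f$ and $r_g$ have the same $\mu$- and $\lambda$-invariants, and so do the denominators.
\end{proof}

\section{Main Conjectures for forms special at an inert prime}

We show that $r_g$ is integral modulo $\omega$ for suitable $g$.

\subsection{A hypothesis}

In this section $g$ is a lift of $E[p]$ subject to the following.

\begin{hyp}\label{H}
The level is $M=N^+q$, where all prime factors of $N^+$ split in $K$, and $q\nmid N$ is a prime inert in $K$ with $q\not\equiv\pm1\pmod p$ and $a_q(g)=1$.
\end{hyp}

Put $\fq=q\mathcal O_K$. Then $[\fq]$ is a nontrivial element of $\Gamma^+$, and we set $\omega=[\fq]-1\in\Lambda$. Thus $\Lambda/\omega$ is the group ring of a finite cyclic $p$-group. Let $t$ be the largest integer such that $T_g/p^t$ is unramified at $q$. Let $\tau\in I_q$ generate the maximal pro-$p$ quotient of inertia.

\begin{lemma}\label{lem:alg}
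We have $\CD_g^\Sigma\in(p^t,\omega)$.
\end{lemma}

\begin{proof}
Let $B=\Lambda_K/(p^t,\omega)$. Then $\bT$ is unramified at $\fq$, with Frobenius eigenvalues $1$ and $q^2\not\equiv1\pmod p$. So $\rH^0(K_\fq,\bT)\simeq B$. This module injects into $\rH^1(C^\Sigma(g,B))$, because $\rH^0(G_\Sigma,\bT)=0$. The determinant of a square matrix kills its kernel, so $\CD_g^\Sigma$ vanishes in $B$.
\end{proof}

\subsection{Supersingular points}

For $J$ prime to $pq$, let $X_J$ be the module of degree zero $\Z_p$-divisors on the supersingular points of $X_0(J)_{\overline\F_q}$. It has the diagonal pairing with $(x,x)=\#{\rm Aut}(x)/2\in\Z_p^\times$ for each point $x$. Let $H=T_pJ_0(Jq)$, with its perfect Weil pairing $[\ ,\ ]$. Grothendieck's monodromy theory (see \cite[\S\S2--3]{Rib}) gives a surjection $\pi:H\to X_J$ such that, up to a fixed unit,
\begin{equation}\label{eq:mono}
[(\tau-1)x,y]=(\pi x,\pi y).
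\end{equation}
The map $\pi$ is equivariant for the Hecke algebra, which acts on $X_J$ faithfully through its $q$-new quotient. It is also equivariant for $G_{\Q_q}$, whose action on $X_J$ is unramified with $\Fr_q=U_q$.

\begin{lemma}[Mazur's principle]\label{lem:mult}
If $\fm$ is a maximal ideal of this Hecke algebra with residue field $\F_p$ and residual representation $E[p]$, then $\dim X_J/\fm X_J\le1$.
\end{lemma}

\begin{proof}
Since $p\nmid 2Jq$, we have $H/\fm H\simeq E[p]$ by \cite[Thm.~5.2]{Rib}. Frobenius at $q$ acts as a scalar on the quotient $X_J/\fm X_J$, but has distinct eigenvalues on $E[p]$.
\end{proof}

Let $\phi$ generate the $g$-eigenspace of $X_{N^+}$, and put $\xi=(\phi,\phi)$ and $s=\ord_p(\eta/\xi)$. Part (b) below is a form of the Ribet--Takahashi comparison.

\begin{lemma}\label{lem:period}\hfill
\begin{itemize}
\item[(a)] If $G\in S_2(\Gamma_0(M),\Z_p)$ is $q$-new, then $\xi\langle G,g\rangle/\langle g,g\rangle\in\Z_p$.
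\item[(b)] We have $s\le t$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $1_g$ be the idempotent of $g$ in the rational Hecke algebra, and $\fm$ the maximal ideal of $g$. The operator $\xi1_g$ is $x\mapsto(x,\phi)\phi$, so it preserves $(X_{N^+})_\fm$. This module is cyclic by Lemma~\ref{lem:mult}. Hence $\xi1_g$ lies in the integral $q$-new Hecke algebra, and $a_1(\xi1_gG)\in\Z_p$.

(b) By \eqref{irr}, the $g$-eigenspace of $H$ is isomorphic to $T_g$. Choose a basis $x_1,x_2$ of it with $(\tau-1)x_2=p^tx_1$. Then $[x_1,x_2]\in\eta\Z_p^\times$ by Poincar\'e duality. Write $\pi x_2=b\phi$. By \eqref{eq:mono}, $p^t[x_1,H]\subset b\Z_p$. As $x_1$ is primitive in $H$, we get $\ord_p b\le t$. Taking $x=y=x_2$ in \eqref{eq:mono} gives $p^t\eta\in b^2\xi\Z_p^\times$. So $s=2\ord_pb-t\le t$.
\end{proof}

Suppose that $J$ is a product of primes split in $K$. The Heegner points $x_j\in X_0(J)(K[p^j])$ of conductor $p^j$ have supersingular reduction at a fixed prime above $\fq$, and their reductions are Gross points (see \cite[\S9]{BD}). To a function $\varphi$ on supersingular points with $T_p$-eigenvalue $a_p(g)$ one attaches
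\begin{equation}\label{eq:theta}
\Theta(\varphi)=\varprojlim_j\ \alpha^{-j}\sum_{\sigma\in\Gal(K[p^j]/K)}\bigl(\varphi(x_j^\sigma)-\alpha^{-1}\varphi(x_{j-1}^\sigma)\bigr)\sigma^{-1},
\end{equation}
projected to $\Lambda^-$. View $\phi$ as the function $x\mapsto(x,\phi)$, and put $\Theta=\Theta(\phi)$. We use Gross's formula and Vatsal's theorem \cite{Vat} in the form given in \cite[Thms.~A and C]{CH}.

\begin{thm}[Gross, Vatsal]\label{thm:vatsal}
We have $\mu(\Theta)=0$. Up to a unit of $\Lambda^-$, the element $\Theta^2$ takes the value
\[
\xi\,\alpha^{-2j}p^j\sqrt D\,\frac{L(g/K,\psi,1)}{8\pi^2\langle g,g\rangle}
\]
at every character $\psi$ of $\Gamma^-$ of conductor $p^j>1$.
\end{thm}

\subsection{The two-variable $p$-adic $L$-function}

Call a finite order character $\psi$ of $\Gamma_K$ \emph{ramified} if it is ramified at both primes above $p$. Write $p^r$ for the norm of its conductor and $W(\psi)$ for its root number. The function below is that of Hida \cite{Hida} and Perrin-Riou \cite{PR}. We go through its construction in order to prove (a).

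\begin{prop}\label{prop:an}
There is $\CL\in\Lambda_K[1/p]$ such that, for all ramified $\psi$,
\begin{equation}\label{eq:interp}
\psi(\CL)=\xi\,\alpha^{-r}W(\psi)\sqrt{Dp^r}\,\frac{L(g/K,\bar\psi,1)}{8\pi^2\langle g,g\rangle}.
\end{equation}
It has the following properties.
\begin{itemize}
\item[(a)] Its image in $(\Lambda_K/\omega)[1/p]$ lies in $\Lambda_K/\omega$.
\item[(b)] We have $\CL^-\sim\Theta^2$ and $p^s\CL^+\sim L_g$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Construction.} Consider the formal series over $\Lambda_K$
\[
\vartheta(z)=\sum_{(\mathfrak a,p)=1}[\mathfrak a]\,e^{2\pi i{\rm N}(\mathfrak a)z},\qquad
\mathcal E(z)=\sum_{p\nmid n}\sum_{d\mid n}\varepsilon(d)[d\mathcal O_K]^{-1}e^{2\pi inz}.
\]
At finite order characters they specialize to weight one forms of level dividing $Dp^\infty$, with mutually inverse nebentypus. Let $U=U_p$, and let $e_{\rm ord}=\lim U^{n!}$, which lowers the $p$-part of a $\Gamma_0$-level to $p$. Working over each finite quotient of $\Gamma_K$, we obtain
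\[
\mathcal F=e_{\rm ord}\bigl(\vartheta(Mz)\mathcal E(z)\bigr)\in S_2(\Gamma_0(MDp),\Z_p)\otimes\Lambda_K.
\]
It is cuspidal because $\psi(\vartheta)$ is so for a Zariski dense set of $\psi$. With $w$ denoting Atkin--Lehner operators, put
\[
\mathcal G=\Tr^{MDp}_M\bigl((\mathcal F|w_p-\alpha^{-1}\mathcal F)|w_{MD}\bigr),\qquad
\CL=\pm\alpha^{-1}\xi\,\langle\mathcal G,g\rangle/\langle g,g\rangle .
\]

We claim that $\mathcal G$ has coefficients in $\Lambda_K$. The operators away from $p$ preserve integrality by the $q$-expansion principle, and the trace at $p$ is $G\mapsto G+G|w_p|U$. So it suffices to show that $w_p$ preserves the integrality of ordinary forms. If $G$ is integral of level $MDp$, so is $pG|w_p$ \cite[VII.3]{DR}. The form $G'=G|w_p+G|U$ has level $MD$, whence $G+G|U|w_p=G'|w_p=pG'(pz)$ is integral. Thus $G|U|w_p$ is integral. Since $U$ is bijective on integral ordinary forms, the claim follows.

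\emph{Interpolation.} Let $\psi$ be ramified and $C=Dp^r$. Then $\theta_\psi=\psi(\vartheta)$ is a newform of level $C$ and some character $\nu$, with $\theta_\psi|w_C=-iW(\psi)\theta_{\bar\psi}$. Let $E^*(z)=\sum_{c,d}\bar\nu(d)(cCz+d)^{-1}$, summed by Hecke's method. The form $E_0=\pm\sqrt C(4\pi i)^{-1}E^*|w_C$ has $n$-th coefficient $\sum_{d|n}\bar\nu(d)$. It differs from $\psi(\mathcal E)$ only in the coefficients with $p\mid n$, where those of $\theta_\psi$ vanish. Hence $\psi(\mathcal F)=e_{\rm ord}G$ for $G=\theta_\psi(Mz)E_0(z)$.

Put $g^*=g-\bar\alpha^{-1}g|w_p$, so that $g^*|U=\bar\alpha g^*$. On forms of level $MDp^j$ define $l_j(G')=\langle G'|w_{MDp^j},g^*\rangle$. The usual adjunction formulas give $l_j(G')=l_1(G'|U^{j-1})$ and $l_1(G'|U)=\alpha l_1(G')$. Therefore
\[
\langle\psi(\mathcal G),g\rangle=l_1(e_{\rm ord}G)=\alpha^{1-r}l_r(G)=\pm\alpha^{1-r}\frac{W(\psi)\sqrt C}{4\pi}\bigl\langle\theta_{\bar\psi}(z)E^*(Mz),g^*\bigr\rangle .
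\]
Group the terms of $E^*(Mz)$ according to $k=\gcd(d,M)$. Those with a given $k>1$ form a series of level $MC/k$, and contribute nothing because $g$ is new of level $M$. Those with $k=1$ unfold to $(2\pi)^{-1}L(g/K,\bar\psi,1)$ by Rankin's method. The signs do not depend on $\psi$, so \eqref{eq:interp} holds.

\emph{Proof of} (a). Let $\psi$ be any finite order character with $\psi([\fq])=1$. The forms $\theta'(z)=\psi(\vartheta)(N^+z)$ and $E'=\psi(\mathcal E)$ have level prime to $q$, and both are killed by $T_q$. Indeed, no ideal has norm $q$, and the eigenvalue on $E'$ is $1+\varepsilon(q)\psi([\fq])^{-1}=0$. Now the trace at $q$ of $\theta'(qz)E'(z)$ is a multiple of $(T_q\theta')E'$. The trace at $q$ of its $w_q$-transform is a multiple of $\theta'\,(T_qE')$. Both traces vanish, so this product is $q$-new.

The operators used to form $\mathcal G$ preserve $q$-newness, and the characters $\psi$ just considered separate the elements of $\Lambda_K/\omega$. So $\mathcal G$ modulo $\omega$ lies in $S_2^{q\text{-new}}(\Gamma_0(M),\Z_p)\otimes\Lambda_K/\omega$. Now apply Lemma~\ref{lem:period}(a).

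\emph{Proof of} (b). For anticyclotomic $\psi$ we have $W(\psi)=1$, and we compare \eqref{eq:interp} with Theorem~\ref{thm:vatsal}. For $\psi=\chi\circ{\rm N}$ we have $iW(\psi)\sqrt{Dp^r}=\mathfrak G(\chi)\mathfrak G(\chi\varepsilon)$, and we compare it with \eqref{eq:eta} and \eqref{eq:MSD}.
\end{proof}

\subsection{An Eisenstein congruence divisibility}

Put $\CL^\Sigma=\CL\prod_{v\in\Sigma}P_v(g)$.

\begin{thm}[Skinner--Urban]\label{thm:SU}
There is a nonzero $h\in\Lambda$ such that $\CL^\Sigma$ divides $h\,\CD_g^\Sigma$ in $\Lambda_K[1/p]$.
\end{thm}

\begin{proof}
By \eqref{eq:enlarge} we may enlarge $\Sigma$, and by taking norms we may extend scalars. Let $\mathbb I$ be the normal coefficient ring of the Hida family through $g$. Let $\mathbf L^\Sigma$ and $\mathbf X^\Sigma$ be its $\Sigma$-imprimitive $p$-adic $L$-function and dual Selmer group over $\mathbb I[\![\Gamma_K]\!]$. By \cite[Thm.~7.7 and Prop.~13.6(1)]{SU},
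\[
\ord_P\ch\mathbf X^\Sigma\ge\ord_P\mathbf L^\Sigma
\]
for every height one prime $P$ that is not extended from $\mathbb I[\![\Gamma^+]\!]$. This part of \cite{SU} makes no assumption on residual ramification away from $p$; see also \cite[\S1.2]{YZ}.

At $g$, the element $\mathbf L^\Sigma$ specializes to $\CL^\Sigma\neq0$, up to a nonzero constant and a unit. So each excluded prime dividing $\mathbf L^\Sigma$ contains an element of $\mathbb I[\![\Gamma^+]\!]$ with nonzero specialization. A suitable product $\mathbf h$ of such elements satisfies $\mathbf h\Fitt\mathbf X^\Sigma\subset(\mathbf L^\Sigma)$. The module $\mathbf X^\Sigma$ specializes to its analogue for $g$ \cite[\S3]{SU}. Specializing the inclusion and localizing at height one primes gives the result.
\end{proof}

\begin{prop}\label{prop:key}\hfill
\begin{itemize}
\item[(a)] The polynomial $d_g$ is prime to $\omega$, and the image of $r_g$ in $(\Lambda/\omega)[1/p]$ lies in $\Lambda/\omega$. Hence $a_g\ge0$ and $p^{a_g}\in(d_g,\omega)$.
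\item[(b)] The element $\Theta^2\prod_{v\in\Sigma}P_v(g)^-$ divides $(\CD_g^\Sigma)^-$ in $\Lambda^-[1/p]$.
\end{itemize}
\end{prop}

\begin{proof}
By \eqref{eq:enlarge} we may assume that $\Sigma$ is the set of primes dividing $M$. Put $A=\Lambda/\omega$, and identify $\Lambda_K/\omega$ with a power series ring $A[\![S]\!]$. By Proposition~\ref{prop:an}(a), the image $\overline\CL$ of $\CL^\Sigma$ lies in $A[\![S]\!]$. Its projection to $\Lambda^-$ is $\sim\Theta^2\prod P_v(g)^-$. This is nonzero modulo $p$ by Theorem~\ref{thm:vatsal}, since the primes $v\neq\fq$ are split and $P_\fq(g)^-=1-q^{-2}$ is a unit. Thus $\overline\CL$ has a coefficient in $A^\times$.

By Theorem~\ref{thm:SU}, the fraction $R=\CD_g^\Sigma/(p^s\CL^\Sigma)$, written in lowest terms over the factorial ring $\Lambda_K[1/p]$, has a denominator $h\in\Lambda$. This $h$ divides $\CL^\Sigma$. No irreducible factor of $\omega$ divides $\CL^\Sigma$, because of the unit coefficient. So $h$ is invertible in $A[1/p]$, and $R$ has an image $\overline R\in A[\![S]\!][1/p]$. Lemmas~\ref{lem:alg} and~\ref{lem:period}(b) give
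\[
\overline R\cdot\overline\CL\in p^{t-s}A[\![S]\!]\subset A[\![S]\!].
\]
A power series with a unit coefficient over the Artin local ring $A/p$ is not a zero divisor. Therefore $\overline R\in A[\![S]\!]$. Since $R^+\sim r_g$, setting $S=0$ gives (a). Projecting to $\Lambda^-$ gives (b).
\end{proof}

\section{Level raising}

\subsection{Level raising modulo $p^n$}

\begin{prop}\label{prop:raise}
For all $n,m\ge1$ there is a lift $g$ of $E[p]$ satisfying Hypothesis~\ref{H}, with $T_g/p^n\simeq T/p^n$ and $q^{p-1}\equiv1\pmod{p^m}$.
\end{prop}

\begin{proof}
Let $\chi_p$ be the cyclotomic character, $\fg$ the module of trace zero endomorphisms of $T$, and $\fg_j=\fg/p^j$.

\emph{Two Galois elements.} Choose $\sigma_1\in I_p$ such that $\zeta=\chi_p(\sigma_1)$ has order $p-1$. Its eigenvalues on $T$ are $\zeta$ and $1$, and $\zeta\not\equiv\pm1\pmod p$ because $p>3$. As its trace is nonzero modulo $p$, the module $E[p]$ is not isomorphic to its twist by any nontrivial character of $\Gal(\Q(\mu_p)/\Q)$. So $E[p]$ is absolutely irreducible over $\Q(\mu_p)$.

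Choose a complex conjugation $\sigma_2$ sharing no eigenline with $\sigma_1$ on $T[1/p]$. If $E$ has no CM, this is possible by the open image theorem \cite{Serre}. If $E$ has CM, then $p$ splits in the CM field, and every complex conjugation interchanges the eigenlines of $\sigma_1$. In a basis of $T$ where $\sigma_i={\rm diag}(\chi_p(\sigma_i),1)$, put $\sh_i=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\se_i=\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)$. By the choice of $\sigma_2$, both $\tr(\sh_2\se_1)$ and $\tr(\se_2\sh_1)$ are nonzero. Let $k_1$ bound their valuations.

\emph{Deformation rings.} Let $Q$ be a finite set of primes not dividing $Np$, at each of which a Frobenius element acts on $T/p^j$ as $\sigma_1$ or $\sigma_2$. Let $R_Q$ classify the deformations of $E[p]$ with determinant $\chi_p$ which are unramified outside $Np$ and $Q$, flat at $p$, and of the form $\left(\begin{smallmatrix}\chi_p&*\\0&1\end{smallmatrix}\right)$ at each $\ell\in Q$. Since $\ell\not\equiv1\pmod p$, the last condition is smooth of relative dimension $1=h^0(\Q_\ell,\fg_1)$. We use two standard results.
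\begin{itemize}
\item The ring $R_Q$ has a presentation $\Z_p[\![X_1,\dots,X_b]\!]/(F_1,\dots,F_b)$. Indeed, by \cite{Bo} this holds once the number of generators minus the number of relations of each local ring is at least $h^0(\Q_\ell,\fg_1)$ for $\ell\neq p$, and at least $h^0(\Q_p,\fg_1)+1$ at $p$. At $\ell\mid N$ this is the local Euler characteristic formula. At $p$ it is the smoothness of the flat condition (see \cite[Ch.~2]{DDT}).
\item By the $R=\mathbb T$ theorem of Wiles, Taylor--Wiles and Diamond \cite{Dia}, every $\Z_p$-point of $R_Q$ comes from a weight two newform of level prime to $p$, and $R_\emptyset$ is reduced and finite flat over $\Z_p$.
\end{itemize}

The module $T/p^j$ defines a map $R_Q\to\Z/p^j$. Let $W_Q(j)$ be the group of $\Z_p$-derivations $R_Q\to\Z/p^j$ along this map. It is a Selmer group in $\rH^1(\Q,\fg_j)$. At a prime $\ell\in Q$ with Frobenius $\sigma_i$, its local condition is
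\[
\mathcal N_\ell=\rH^1(\Q_\ell,(\Z/p^j)\se_i)\simeq\rH^1(\Q_\ell,\mu_{p^j})\simeq\Z/p^j,
\]
which contains no nonzero unramified class. Since $\Omega_{R_\emptyset/\Z_p}$ is finite, there is $k_0$ with $\#W_\emptyset(j)\le p^{k_0}$ for all $j$. The group $W_Q(j)$ is also the kernel of the Jacobian matrix of the $F_i$ on $(\Z/p^j)^b$. So Hensel's lemma gives:
\begin{equation}\label{eq:hensel}
\text{if $\#W_Q(j)\le p^c$ and $j>2c$, then $T/p^{j-c}$ lifts to a $\Z_p$-point of $R_Q$.}
\end{equation}

\emph{The first prime.} Put $k=k_0+k_1$ and $j=n+6k$, and enlarge $m$ so that $m\ge2j$. By Chebotarev's theorem, choose $q\nmid Np$ inert in $K$ with Frobenius acting on $T/p^m$ as $\sigma_1$. Then $q\equiv\zeta\pmod{p^m}$.

It suffices to lift $T/p^n$ to a $\Z_p$-point of $R_Q$, with $Q=\{q\}$ or $Q=\{q,\ell\}$ for a prime $\ell$ split in $K$. Indeed, the resulting newform $g$ has Frobenius eigenvalues $q$ and $1$ at $q$, so it is ramified there by the Weil bound. Inertia at $q$ acts unipotently, so $q$ divides the level exactly once, and $a_q(g)=1$.

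If $\#W_{\{q\}}(m)<p^j$, then \eqref{eq:hensel} provides such a lift. Otherwise the group $W=W_{\{q\}}(j)\simeq W_{\{q\}}(m)[p^j]$ has order at least $p^j$, which we now assume.

\emph{The second prime.} Let $W^*$ and $W_\emptyset^*$ in $\rH^1(\Q,\fg_j(1))$ be the Selmer groups dual to $W$ and $W_\emptyset=W_\emptyset(j)$. As $\#\mathcal N_q=\#\rH^1_{\rm ur}(\Q_q,\fg_j)$, the Greenberg--Wiles formula gives
\[
\#W^*/\#W_\emptyset^*=\#W/\#W_\emptyset\ge p^{j-k_0}.
\]
Evaluation at $\tau\in I_q$ maps $W$ to $(\Z/p^j)\se_1$ with kernel inside $W_\emptyset$. It maps $W^*$ to $\fg_j^{\sigma_1=1}=(\Z/p^j)\sh_1$ with kernel inside $W_\emptyset^*$. Hence $\#W\le p^{j+k_0}$, and there are cocycles $x\in W$ and $y\in W^*$ with $x(\tau)=p^{k_0}\se_1$ and $y(\tau)=p^{k_0}\sh_1$.

The two quantities
\begin{equation}\label{eq:two}
\tr\bigl(\sh_2\,x(\sigma_2\tau^i)\bigr),\qquad\tr\bigl(\se_2\,y(\sigma_2\tau^i)\bigr)
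\end{equation}
are affine functions of $i$ whose slopes have valuation at most $k$. Each has valuation greater than $k$ for at most one $i\in\{0,1,2\}$. Fix $i$ for which both have valuation at most $k$. The field cut out by $T/p^j$, $x$ and $y$ is unramified outside $Npq$, so it does not contain $K$. We may therefore choose $\ell\nmid Npq$ split in $K$, with Frobenius $\sigma_2\tau^i$ in that field.

Let $z\in W_{\{q,\ell\}}(j)$. By global reciprocity, $z$ and $y$ pair to zero at $\ell$. The pairing of $y$ with a generator of $\mathcal N_\ell$ is the second quantity in \eqref{eq:two}, up to a unit. So the image of $W_{\{q,\ell\}}(j)$ in $\mathcal N_\ell$ has order at most $p^k$. The kernel is that of $W\to\rH^1_{\rm ur}(\Q_\ell,\fg_j)$. By the first quantity in \eqref{eq:two}, the image of $x$ under this map has order at least $p^{j-k}$, so the kernel has order at most $p^{k+k_0}$. Thus $\#W_{\{q,\ell\}}(j)\le p^{3k}$, and \eqref{eq:hensel} provides the required lift.
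\end{proof}

\subsection{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{thm:cyc}]
Choose $K$ in which all primes dividing $2Np$ split. Put $a=a_f$ and $\delta=\deg d_f$, as in \eqref{eq:ratio}. Take $g$ as in Proposition~\ref{prop:raise}, with $n>\mu_0$ and $m>\delta(|a|+1)$. By Lemma~\ref{lem:cong} and Proposition~\ref{prop:key}(a),
\[
\deg d_g=\delta,\qquad a\ge0,\qquad p^a\in(d_g,\omega).
\]
Suppose that $\delta>0$. Then $\Lambda/d_g$ is a nonzero free $\Z_p$-module, and the maximal ideal $\fm_\Lambda$ satisfies $\fm_\Lambda^\delta\subset(d_g,p)$. The congruence on $q$ makes $[\fq]$ a $p^{m-1}$-th power in $\Gamma^+$. So $\omega\in\fm_\Lambda^m\subset(d_g,p^{a+1})$. Then $p^{a+1}$ divides $p^a$ in $\Lambda/d_g$, which is absurd.

Hence $\delta=0$ and $r_f\in\Lambda$. By \eqref{eq:imprim},
\[
\CL_p(E/\Q)\,\CL_p(E^K/\Q)\quad\text{divides}\quad\ch\X(E/\Q_\infty)\cdot\ch\X(E^K/\Q_\infty)\quad\text{in $\Lambda$.}
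\]
Theorem~\ref{thm:kato} gives the opposite divisibility for each factor in $\Lambda[1/p]$, and (a) follows.

Under \eqref{im}, the irreducible image of $G_\Q$ in ${\rm GL}_2(\F_p)$ contains an element of order $p$, and so contains ${\rm SL}_2(\F_p)$ \cite[Prop.~15]{Serre}. As $p>3$, the $p$-adic images for $E$ and $E^K$ then contain ${\rm SL}_2(\Z_p)$. Kato's divisibilities therefore hold in $\Lambda$, and (b) follows.
\end{proof}

For Theorem~\ref{thm:anti}, the place of Theorem~\ref{thm:kato} is taken by the Kolyvagin system bound that is also used in \cite{BCS}.

\begin{thm}[{\cite[Thm.~B]{How04}, \cite{CGLS,CGS}}]\label{thm:koly}
The modules $\X(E/K_\infty^-)$ and $\mathfrak S$ have rank one, $\kappa$ is not torsion, and $\ch(\X(E/K_\infty^-)_{\rm tor})$ divides $\ch(\mathfrak S/\Lambda^-\kappa)^2$ in $\Lambda^-[1/p]$. If $G_\Q\to{\rm Aut}(E[p])$ is surjective, the divisibility holds in $\Lambda^-$.
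\end{thm}

Take $g$ as in Proposition~\ref{prop:raise} with $m=n$. Put $B=\Lambda^-/p^n$, and let $\Sigma$ consist of the primes dividing $NM$. Write $\Pi_f$ and $\Pi_g$ for the products of the $P_v(f)^-$ and of the $P_v(g)^-$ over $v\in\Sigma\setminus\{\fq\}$. Both are nonzero modulo $p$. At $\fq$ we have $T/p^n=\Z/p^n\oplus\mu_{p^n}$, and accordingly
\[
\rH^1(K_\fq,T\otimes B)=Bu\oplus Bo.
\]
Here $u$ generates the unramified classes, $o$ is the Kummer class of $q$, and their Tate pairing is a unit. Write ${\rm loc}_\fq\,\kappa=\beta u$. The next lemma is the Jochnowitz congruence of \cite{Vat,Cor} and \cite[\S9]{BD}, adapted to forms of different levels.

\begin{lemma}\label{lem:joch}
The element $\beta$ is nonzero modulo $p$, and $\lambda(\beta^2\Pi_f)=\lambda(\Theta^2\Pi_g)$.
\end{lemma}

\begin{proof}
Put $J=(NN^+)^3$, and let $\iota_d$ denote the degeneracy maps $z\mapsto dz$ out of $X_0(J)$. Let $\sum_dc_d(f)f(dz)$ be the form obtained from $f$ by deleting the Euler factors at the primes dividing $J$, and define $c_d(g)$ likewise. Composing $\sum c_d(f)d^{-1}\iota_{d*}$ with the parametrization gives an element of ${\rm Hom}(J_0(J),E)\otimes\Z_p$. By Ihara's lemma it is surjective on $p$-adic Tate modules, hence on $\F_{q^2}$-points modulo $p$.

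Applying this map to $x-\infty$ gives a function $\varphi_f$ on the supersingular points $x$ of $X_0(J)$, with values in $E(\F_{q^2})/p\simeq\F_p$. It is nonzero, by Ihara's theorem that supersingular divisors generate $J_0(J)(\F_{q^2})$ up to an Eisenstein quotient (see \cite[\S9]{BD}). Also put $\varphi_g=\sum c_d(g)d^{-1}\phi\circ\iota_d$ modulo $p$.

Both functions have the Hecke eigenvalues $T_\ell=a_\ell(f)$ for $\ell\nmid Jq$, $U_\ell=0$ for $\ell\mid J$, and $U_q=\Fr_q=1$. These eigenvalues are not Eisenstein, so the functions are determined by their restrictions to $X_J$. By Lemma~\ref{lem:mult}, $\varphi_g$ is a multiple of $\varphi_f$.

The map $\iota_d$ sends a Heegner point to the conjugate of the corresponding point of lower level by an ideal of norm $d$. So \eqref{eq:theta} gives, modulo $p$ and up to units,
\[
\Theta(\varphi_f)=\beta\prod_vP_v(f)^-,\qquad\Theta(\varphi_g)=\Theta\prod_vP_v(g)^-,
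\]
where $v$ runs over one prime above each $\ell\mid J$. The second element is nonzero by Theorem~\ref{thm:vatsal}, so the two agree up to a unit. Conjugate primes give Euler factors with the same $\lambda$-invariant, and the lemma follows on squaring.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:anti}]
The module $\mathfrak S$ is the $\rH^1$ of the Selmer complex with no conditions at $\Sigma$. As $E(K)[p]=0$, it is the kernel of a map of free $\Lambda^-$-modules, and so it is free. Write $\mathfrak S=\Lambda^-z$ and $\kappa=az$, and let $\Phi$ generate $\ch(\X(E/K_\infty^-)_{\rm tor})$. By Theorem~\ref{thm:koly}, both parts follow once we show that
\begin{equation}\label{eq:goal}
\mu(a)=0\quad\text{and}\quad\lambda(\Phi)\ge2\lambda(a).
\end{equation}

Let $Y_f=\rH^2(C^\Sigma(f,\Lambda^-))$, and let $Z$ be its quotient by the images of the $\partial_v$ for $v\in\Sigma$. By \S\ref{ss:setting}, $Z$ is independent of $\Sigma$ and contains $\X(E/K_\infty^-)$ with finite index. There is a constant $c$ such that
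\begin{equation}\label{eq:fitt}
p^c\,\Phi\, l(x)\in\Fitt(Z/\Lambda^-x)\quad\text{for all $x\in Z$ and $l\in{\rm Hom}(Z,\Lambda^-)$.}
\end{equation}
To see this, fix a presentation of $Z$. Since $Z$ has rank one, the minors defining this Fitting ideal are linear forms in $x\in Z$. So the ideal equals $\mathfrak b\,l_0(x)$, for a generator $l_0$ of ${\rm Hom}(Z,\Lambda^-)$ and a fixed ideal $\mathfrak b$. Localizing at height one primes shows that $\mathfrak b$ has finite index in $(\Phi)$.

Now take $n>c+\mu(\Phi)$ and $g$ as above, and put $Y_g=\rH^2(C^\Sigma(g,\Lambda^-))$. Then $Y_f/p^n=Y_g/p^n$. Let $Y$ be the quotient of this module by $\partial_\fq o$. We estimate $\Fitt_BY$ in two ways.

First, $T_g$ contains $\Z_p(1)$ locally at $\fq$. So $o$ lifts to the finite group $\rH^1(K_\fq,T_g)$, and $\partial_\fq o$ lifts to a $p$-power torsion element of $Y_g$. Since $\Theta^2\Pi_g$ is prime to $p$, Proposition~\ref{prop:key}(b) gives
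\[
\Fitt_BY\subset(\Theta^2\Pi_g).
\]

Second, write ${\rm loc}_\fq z=\beta_0u$, so that $\beta=a\beta_0$. By Lemma~\ref{lem:joch}, $a$ and $\beta_0$ are nonzero modulo $p$. Filter $Y$ in three steps.
\begin{itemize}
\item The images of the groups $\rH^1(K_v,T\otimes\Lambda^-)$ for $v\in\Sigma\setminus\{\fq\}$ generate a submodule whose Fitting ideal contains $\Pi_f$.
\item Modulo this submodule, $\partial_\fq u$ is killed by $\beta_0$, because $\sum_{v\in\Sigma}\partial_v({\rm loc}_vz)=0$.
\item The remaining quotient is $Z/(p^n,\partial_\fq o)$. Under Poitou--Tate duality, $z$ defines a linear form $l:Z\to\Lambda^-$ such that $l\circ\partial_\fq$ modulo $p^n$ is the local Tate pairing with $z$. Thus $l(\partial_\fq o)$ is a unit times $\beta_0^*$, where $*$ is the involution inverting $\Gamma^-$. By \eqref{eq:fitt}, the Fitting ideal of this quotient contains $p^c\Phi\beta_0^*$.
\end{itemize}
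Combining the two estimates, $\Theta^2\Pi_g$ divides $p^c\Phi\beta_0\beta_0^*\Pi_f$ in $B$. The ring $\Lambda^-/\Theta^2\Pi_g$ has no $p$-torsion and $n>c+\mu(\Phi)$, so we may cancel $p^{c+\mu(\Phi)}$ and reduce modulo $p$. With Lemma~\ref{lem:joch} this gives
\[
\lambda(\Phi)+2\lambda(\beta_0)+\lambda(\Pi_f)\ge\lambda(\Theta^2\Pi_g)=2\lambda(a)+2\lambda(\beta_0)+\lambda(\Pi_f),
\]
which proves \eqref{eq:goal}.
\end{proof}

\end{document}
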